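# The full quantum Pistone–Sempi manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenčová made the faithful normal states of a von Neumann algebra into a Banach manifold modelled on the closure of the bounded operators in an exponential Orlicz norm. We construct the manifold on the full exponential Orlicz space, for every σ-finite von Neumann algebra. Two states lie in the same component exactly when the same states have finite relative entropy with respect to both. The free energy, the relative entropy and the Kubo–Mori metric are real analytic. We also determine the algebras for which all components are closed under mixtures, and answer a question of Streater in the negative.

## 1. Introduction

Let $M$ be a σ-finite von Neumann algebra and $M_s$ its self-adjoint part. Let $\mathfrak S$ be the set of normal states and $\mathcal F$ the set of faithful normal states. Write $S(\omega\|\varphi)$ for Araki's relative entropy, and put
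$$\mathcal S_\varphi=\{\omega\in\mathfrak S: S(\omega\|\varphi)<\infty\},\qquad \varphi\in\mathcal F .$$

### Previous results

In the commutative case, Pistone and Sempi [PS] modelled $\mathcal F$ on the Orlicz spaces $L^{\cosh-1}(\varphi)$. The free energy is analytic, and the components are convex and characterized by equality of the Orlicz spaces [CP, SST].

For general $M$, the best construction I know of is Jenčová's [J1], which builds on [S3]. For $a\in M_s$ let $\varphi^a$ be Araki's perturbed functional. Let $B_\varphi$ be the completion of $M_s$ in the norm $|\cdot|_\varphi$ with unit ball $\{a:\varphi^a(1)+\varphi^{-a}(1)\le4\}$. The main theorem of [J1] gives a $C^\infty$ atlas on $\mathcal F$ modelled on the centred subspaces $B_{\varphi,0}$. The free energy is shown to be Gateaux differentiable, with norm-to-weak\* continuous derivative. The sequel [J2] adds relations to $L^p$ spaces, a canonical divergence, and invariance under sufficient channels.

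For commutative $M$, however, $B_\varphi$ is only the closure of $L^\infty$ in $L^{\cosh-1}$. The paper [J2] describes the goal of a full quantum Pistone–Sempi construction and identifies $B_\varphi^{**}$ as the exponential Orlicz space, but works with "the more tractable space" $B_\varphi$.

For Gibbs states on $B(\mathcal K)$, Streater [S1] built a manifold from form-bounded perturbations and left open whether it is convex under mixtures. Analyticity and the Kubo–Mori metric are known for bounded perturbations [A, N], and for operator-bounded and ε-bounded perturbations of Gibbs states [S2, GS]. Other classes of unbounded perturbations are treated, without a manifold structure, in [D, DJP].

### New results

Let $L_\varphi$ be the Banach space of affine functions $h:\mathcal S_\varphi\to\mathbb R$ with
$$\|h\|_\varphi=\sup_{\omega\in\mathcal S_\varphi}\frac{|h(\omega)|}{1+S(\omega\|\varphi)}<\infty .$$
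It contains $M_s$ through $a(\omega)=\omega(a)$, and Lemma 1 identifies it with $B_\varphi^{**}$. Put
$$c_\varphi(h)=\sup_{\omega\in\mathcal S_\varphi}\{h(\omega)-S(\omega\|\varphi)\},\qquad \Omega_\varphi=\operatorname{int}\{h\in L_\varphi:c_\varphi(h)<\infty\},$$
and $L_{\varphi,0}=\{h\in L_\varphi:h(\varphi)=0\}$. An affine function $h$ lies in $L_\varphi$ exactly when $c_\varphi(th)<\infty$ for all small $|t|$. In this sense $L_\varphi$ is the largest possible model space.

**Theorem A (perturbation).** *For $h\in\Omega_\varphi$, the supremum defining $c_\varphi(h)$ is attained at a unique state $\psi=[\varphi^h]$. This state is faithful, $\mathcal S_\psi=\mathcal S_\varphi$, and*
$$S(\omega\|\psi)=S(\omega\|\varphi)-h(\omega)+c_\varphi(h)\qquad(\omega\in\mathcal S_\varphi).\tag{1}$$

Put $\mathcal E_\varphi=\{\psi\in\mathcal F:\mathcal S_\psi=\mathcal S_\varphi\}$. In analogy with Thompson's metric on cones, let $\mathsf d(\varphi,\psi)\in[0,\infty]$ be the infimum of all $r\ge 0$ such that
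$$e^{-r}\big(1+S(\omega\|\varphi)\big)\le1+S(\omega\|\psi)\le e^{r}\big(1+S(\omega\|\varphi)\big)\quad\text{for all }\omega\in\mathfrak S .$$

**Theorem B (the manifold).**

1. *The map $h\mapsto[\varphi^h]$ is a bijection from the open convex subset $\Omega_\varphi\cap L_{\varphi,0}$ of $L_{\varphi,0}$ onto $\mathcal E_\varphi$. The inverses $e_\varphi$ form an atlas on $\mathcal F$ with continuous affine transition maps.*
2. *For $\varphi,\psi\in\mathcal F$ the following are equivalent:*
   - *they lie in the same component;*
   - *$\mathcal S_\varphi=\mathcal S_\psi$;*
   - *the norms $|\cdot|_\varphi$ and $|\cdot|_\psi$ are equivalent on $M_s$;*
   - *$\mathsf d(\varphi,\psi)<\infty$.*
3. *On each component, $\mathsf d$ is a complete metric inducing the manifold topology.*
4. *Jenčová's component through $\varphi$ is the closed subset $e_\varphi^{-1}(B_{\varphi,0})$ of $\mathcal E_\varphi$. If $\dim M=\infty$, it is nowhere dense in $\mathcal E_\varphi$ for every $\varphi$.*

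Let $X_\varphi=B_\varphi^*$ be Jenčová's $L\log L$ space. Let $D_\psi$ be the density of $\psi$ in the Haagerup space $L^1(M)$.

**Theorem C (analyticity).**

1. *The function $e^{c_\varphi}$ extends to a holomorphic function $Z_\varphi$ on the whole tube $\Omega_\varphi+iL_\varphi$, and $|Z_\varphi(h+ik)|\le Z_\varphi(h)$.*
2. *The following maps are real analytic: the inclusion $\mathcal E_\varphi\to X_\varphi$; the Amari embeddings $\psi\mapsto D_\psi^{1/p}\in L^p(M)$ for $1\le p<\infty$; and $S(\cdot\|\cdot)$ on $\mathcal E_\varphi\times\mathcal E_\varphi$.*
3. *The Hessians $g_\psi=c_\psi''(0)$ form a real analytic tensor that is positive definite on each tangent space $L_{\psi,0}$. It extends the Kubo–Mori metric:*
$$g_\psi(a,b)=\int_0^1\operatorname{tr}(D_\psi^saD_\psi^{1-s}b)\,ds-\psi(a)\psi(b)\qquad(a,b\in M_s).$$

Theorem C improves the regularity obtained in [J1] even on the smaller space $B_\varphi$.

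**Theorem D (mixtures).** *All components $\mathcal E_\varphi$ are convex subsets of $M_*$ if and only if $M$ is the direct sum of an abelian algebra and a finite-dimensional algebra. For every other $M$ there are $\varphi\in\mathcal F$ and $a\in M_s$ such that*
$$\tfrac12\big([\varphi^{ta}]+[\varphi^{-ta}]\big)\notin\mathcal E_\varphi\quad\text{for all }t\ne0 .$$
*Neither Jenčová's components nor Streater's manifold is convex in general.*

**Examples.** If $M$ is commutative, then $L_\varphi=L^{\cosh-1}(\varphi)$ (see [J2]) and $c_\varphi(h)=\log\int e^h\,d\varphi$. We recover exactly the Pistone–Sempi manifold.

Next let $\varphi=e^{-H}$ on an infinite-dimensional Hilbert space, with $\operatorname{Tr}e^{-\beta H}<\infty$ for some $\beta<1$. The Gibbs variational principle gives
$$(1-\beta)\,\omega(H)-\log\operatorname{Tr}e^{-\beta H}\le S(\omega\|\varphi)\le\omega(H).$$
So $L_\varphi$ contains every symmetric form that is form-bounded by $H$, closable or not. All Gibbs states of $H$ at inverse temperatures $s>\beta$ lie in $\mathcal E_\varphi$. For $s\neq1$ they lie outside Jenčová's component of $\varphi$, because $c_\varphi(H)=\infty$ and hence $H\notin B_\varphi$.

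The main difficulty is that elements of $B_\varphi^{**}$ need not be continuous on the weakly compact entropy balls, so the compactness argument of [J1] does not apply. We replace it by an approximate parallelogram law for relative entropy (Section 4).

## 2. Standard facts

We use Haagerup's spaces $L^p(M)$, with their trace functional $\operatorname{tr}$ and Hölder's inequality. For $\xi\in L^2(M)$, the functional $\omega_\xi=\langle\xi,\cdot\,\xi\rangle$ has density $\xi\xi^*$. The map $\xi\mapsto\omega_\xi$ is convex for the order of $M_*$. For faithful $\rho$ and $1\le p<\infty$, both $MD_\rho^{1/p}$ and $D_\rho^{1/p}M$ are dense in $L^p(M)$.

**(F1)** [OP, Ch. 5; J1, §2] Relative entropy is jointly convex, jointly lower semicontinuous, and monotone under normal unital completely positive maps. For states, $\|\omega-\psi\|^2\le2S(\omega\|\psi)$. If $S(\omega\|\psi)<\infty$, then $\operatorname{supp}\omega\le\operatorname{supp}\psi$. The sets $\{\omega\in\mathfrak S:S(\omega\|\varphi)\le C\}$ are weakly compact.

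**(F2)** (Donald's identity [OP; J1, §2].) For states $\omega_1,\omega_2$ and $\bar\omega=\lambda\omega_1+(1-\lambda)\omega_2$ with $0<\lambda<1$,
$$\lambda S(\omega_1\|\varphi)+(1-\lambda)S(\omega_2\|\varphi)=S(\bar\omega\|\varphi)+\chi .$$
Here $\chi=\lambda S(\omega_1\|\bar\omega)+(1-\lambda)S(\omega_2\|\bar\omega)\in[0,\log2]$ does not depend on $\varphi$.

**(F3)** [A; OP, Ch. 12; H, App. B] For faithful $\rho\in M_*^+$ and $a,b\in M_s$, the functional $\rho^a$ is faithful, $(\rho^a)^b=\rho^{a+b}$, and
$$D_{\rho^a}^{it}D_\rho^{-it}=1+i\int_0^tD_{\rho^a}^{is}\,a\,D_\rho^{-is}\,ds\qquad (t\in\mathbb R).$$
For $\varphi\in\mathcal F$ we have $\varphi^a(1)=e^{c_\varphi(a)}$, and $\varphi^a/\varphi^a(1)$ is the unique maximizer in the definition of $c_\varphi(a)$.

**(F4)** [J1, §4; J2, §2.3] The Legendre transform of $a\mapsto\varphi^a(1)$ on the Banach dual of $M_s$ is the function $F$ given by $F(\alpha)=S(\alpha\|\varphi)-\alpha(1)$ for $\alpha\in M_*^+$, and $F(\alpha)=\infty$ otherwise.

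**(F5)** [AM, Lemma A] For faithful $\rho_j\in M_*^+$ and $x_j\in M$, the function $\operatorname{tr}(D_{\rho_0}^{z_0}x_0\cdots D_{\rho_n}^{z_n}x_n)$ is continuous on $\{\operatorname{Re}z_j\ge0,\ \sum z_j=1\}$ and holomorphic in its relative interior.

**(F6)** [K] For $1\le p<\infty$, the map $\rho\mapsto D_\rho^{1/p}$ from $M_*^+$ to $L^p(M)$ is norm continuous.

## 3. The model space

Fix $\varphi\in\mathcal F$. Let $\mathcal P_\varphi$ be the cone generated by $\mathcal S_\varphi$. Affine functions on $\mathcal S_\varphi$ extend linearly to $\mathcal P_\varphi-\mathcal P_\varphi$.

Define $N=N_\varphi:M_*^+\to[0,\infty]$ by $N(0)=0$ and
$$N(m\omega)=m\big(1+S(\omega\|\varphi)\big)\qquad(m>0,\ \omega\in\mathfrak S).$$
This function is positively homogeneous and norm lower semicontinuous. It is finite exactly on $\mathcal P_\varphi$, and $N(\alpha)\ge\alpha(1)$. By (F2),
$$N(\alpha+\beta)\le N(\alpha)+N(\beta)\le N(\alpha+\beta)+(\alpha+\beta)(1)\log2 .\tag{2}$$
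In particular,
$$0\le\alpha\le\beta\ \Longrightarrow\ N(\alpha)\le2N(\beta).\tag{3}$$
Thus $\mathcal P_\varphi$ is hereditary, and it contains
$$\mathcal D_\varphi=\{\alpha\in M_*^+:\alpha\le C\varphi\text{ for some }C\}.$$
Since $\omega_\xi\in\mathcal D_\varphi$ for $\xi\in D_\varphi^{1/2}M$, the set $\mathcal S_\varphi$ is norm dense in $\mathfrak S$. So the contraction $M_s\to L_\varphi$ is injective.

If $|a|_\varphi\le1$, then $c_\varphi(\pm a)\le\log4$, so $\|a\|_\varphi\le2$. If $\|a\|_\varphi\le1$, then $c_\varphi(\pm a/2)\le1/2<\log2$, so $|a|_\varphi\le2$. We therefore identify $B_\varphi$ with the closure of $M_s$ in $L_\varphi$. We give $X_\varphi=B_\varphi^*$ the norm $\|\cdot\|_*$ dual to $\|\cdot\|_\varphi$. This norm dominates the norm of $M^*$.

The first assertion below, and the polar argument for it, come from [J1, §6].

**Lemma 1.** *We have $X_\varphi=\mathcal P_\varphi-\mathcal P_\varphi$ and*
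$$\tfrac17N(\alpha)\le\|\alpha\|_*\le N(\alpha)\qquad(\alpha\in\mathcal P_\varphi).\tag{4}$$
*Moreover, $X_\varphi^*=L_\varphi$ with equivalent norms.*

*Proof.* The upper bound in (4) follows from the definition of $\|\cdot\|_\varphi$.

Let $\mathcal S^1=\{\omega\in\mathfrak S:S(\omega\|\varphi)\le1\}$. Suppose that $a\in M_s$ is at most $1$ on $\mathcal S^1-\mathcal S^1$. For $\omega\in\mathcal S_\varphi$, the state $\varphi+(\omega-\varphi)/N(\omega)$ lies in $\mathcal S^1$ by convexity. Hence $\|a-\varphi(a)\|_\varphi\le1$. The set $\mathcal S^1-\mathcal S^1$ is convex, symmetric and weakly compact. By the bipolar theorem, every $\nu\in X_\varphi$ with $\nu(1)=0$ therefore has the form
$$\nu=\|\nu\|_*(\omega_1-\omega_2),\qquad\omega_1,\omega_2\in\mathcal S^1.\tag{5}$$
This proves the first assertion, and shows that each $h\in L_\varphi$ is a bounded functional on $X_\varphi$. Conversely, a bounded functional on $X_\varphi$ belongs to $L_\varphi$ by the upper bound in (4). These estimates also give the equivalence of norms.

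For $\omega\in\mathcal S_\varphi$, apply (5) to $\omega-\varphi$, with $t=\|\omega-\varphi\|_*\le\|\omega\|_*+1$. Then
$$\frac{\omega+t\omega_2}{1+t}=\frac{\varphi+t\omega_1}{1+t}\in\mathcal S^1 .$$
By (F2), $S(\omega\|\varphi)\le2(1+t)$. Since $\|\omega\|_*\ge1$, we get $N(\omega)\le7\|\omega\|_*$. ∎

**Lemma 2.** *For $\varphi,\psi\in\mathcal F$ the following are equivalent: (a) $\mathcal S_\varphi=\mathcal S_\psi$; (b) $\mathsf d(\varphi,\psi)<\infty$; (c) $|\cdot|_\varphi$ and $|\cdot|_\psi$ are equivalent on $M_s$. In that case $L_\varphi=L_\psi$ with equivalent norms.*

*Proof.* Under (a), the Banach spaces $X_\varphi$ and $X_\psi$ are the same subspace of $M_*$, and both embed continuously. Their norms are equivalent by the closed graph theorem, so (4) gives (b).

Condition (b) gives the last assertion directly, and hence (c).

Under (c), $X_\varphi=X_\psi$. Since $\mathcal P_\varphi$ is hereditary, $X_\varphi\cap\mathfrak S=\mathcal S_\varphi$, and likewise for $\psi$. This gives (a). ∎

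**Lemma 3.** *An element $h\in L_\varphi$ lies in $\Omega_\varphi$ if and only if there are $\delta>0$ and $K<\infty$ with*
$$S(\omega\|\varphi)-h(\omega)\ge\delta S(\omega\|\varphi)-K\qquad(\omega\in\mathcal S_\varphi).\tag{6}$$
*The set $\Omega_\varphi$ is convex and contains $B_\varphi$, and $c_\varphi$ is continuous on it.*

*Proof.* If $h\in\Omega_\varphi$, then $c_\varphi(th)<\infty$ for some $t>1$. This gives (6) with $\delta=1-1/t$. Conversely, (6) gives $c_\varphi(h+k)\le K+\delta$ whenever $\|k\|_\varphi\le\delta$.

The function $c_\varphi$ is convex and locally bounded above on $\Omega_\varphi$, hence continuous there. Finally, an element of $B_\varphi$ has the form $a+k$ with $a\in M_s$ and $\|k\|_\varphi<1$, so it satisfies (6). ∎

## 4. A parallelogram law and a Fatou lemma

For $\xi\in L^2(M)$ put $q(\xi)=N(\omega_\xi)$. Then $q$ is lower semicontinuous, $q(t\xi)=t^2q(\xi)$ for real $t\neq 0$, and $\|\xi\|^2\le q(\xi)$. Applying (2) to the identity $\omega_{\xi+\eta}+\omega_{\xi-\eta}=2\omega_\xi+2\omega_\eta$ gives
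$$q(\xi+\eta)+q(\xi-\eta)\le2q(\xi)+2q(\eta)+2\|\xi\|^2+2\|\eta\|^2\le4q(\xi)+4q(\eta).\tag{7}$$
The error in the first inequality involves only the Hilbert norm. This lets us argue as in a Hilbert space.

**Lemma 4.** *Suppose $\xi_n\to\xi$ in $L^2(M)$ and $\sup_nq(\xi_n)<\infty$. Then there are $\zeta_n\in\operatorname{conv}\{\xi_k:k\ge n\}$ such that $\omega_{\zeta_n}\to\omega_\xi$ in the norm of $X_\varphi$.*

*Proof.* Lower semicontinuity gives $q(\xi)<\infty$. By (7), the sequence $q(\xi_n-\xi)$ is bounded. Put
$$A_n=\operatorname{conv}\{\xi_k-\xi:k\ge n\},\qquad\mu_n=\inf_{A_n}q,\qquad\varepsilon_n=\sup_{k\ge n}\|\xi_k-\xi\|^2 .$$
Then $\mu_n$ increases to a finite limit $\mu$, and $\varepsilon_n\to0$. Choose $\eta_n\in A_n$ with $q(\eta_n)\le\mu+1/n$.

For $k\ge n$ we have $(\eta_n+\eta_k)/2\in A_n$, so $q(\eta_n+\eta_k)\ge4\mu_n$. By (7),
$$q(\eta_n-\eta_k)\le4(\mu-\mu_n+1/n+\varepsilon_n).$$
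As $k\to\infty$, $\eta_k\to0$ in $L^2(M)$. By lower semicontinuity, $q(\eta_n)$ obeys the same bound. Thus $q(\eta_n)\to0$.

Set $\zeta_n=\xi+\eta_n$. For every $t>0$,
$$\omega_{\zeta_n}-\omega_\xi=\omega_{\eta_n}+\tfrac12\big(\omega_{t\xi+\eta_n/t}-\omega_{t\xi-\eta_n/t}\big).$$
By (4) and (7), the $X_\varphi$ norm of this functional is at most $q(\eta_n)+2t^2q(\xi)+2t^{-2}q(\eta_n)$. Let $n\to\infty$ and then $t\to0$. ∎

**Lemma 5 (Fatou).** *Let $f\in L_\varphi$ be nonnegative. Suppose that states $\omega_n$ converge to $\omega$ in the norm of $M_*$, and that $\sup_nS(\omega_n\|\varphi)<\infty$. Then $\omega\in\mathcal S_\varphi$ and $f(\omega)\le\liminf f(\omega_n)$.*

*Proof.* Pass to a subsequence along which $f(\omega_n)$ converges to the lower limit. By (F6), Lemma 4 applies to $\xi_n=D_{\omega_n}^{1/2}$. Write the resulting convex combinations as $\zeta_n=\sum_{k\ge n}\lambda_{nk}\xi_k$. Then $\omega_{\zeta_n}\le\sum_k\lambda_{nk}\omega_k$, and the difference lies in $\mathcal P_\varphi$ by (3). Hence
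$$f(\omega_{\zeta_n})\le\sum_{k\ge n}\lambda_{nk}f(\omega_k).$$
The left side tends to $f(\omega)$, because $f\in X_\varphi^*$. ∎

The next proof combines Lemma 4 with smoothing by the relative modular group. Such smoothing is used in [FHSW].

**Lemma 6.** *$\mathcal D_\varphi$ is dense in $\mathcal P_\varphi$ in the norm of $X_\varphi$.*

*Proof.* By scaling and mixing with $\varphi$, it suffices to approximate a faithful $\omega\in\mathcal S_\varphi$. Let $\Delta_{\varphi,\omega}$ be the relative modular operator. The function $V(z)=\Delta_{\varphi,\omega}^{iz}D_\omega^{1/2}$ is bounded and continuous on $-\frac12\le\operatorname{Im}z\le0$, and holomorphic inside. With the unitaries $u_t=D_\varphi^{it}D_\omega^{-it}\in M$, its boundary values are
$$V(t)=u_tD_\omega^{1/2},\qquad V(t-i/2)=D_\varphi^{1/2}u_t .$$

Let $\gamma_n(z)=\sqrt{n/\pi}\,e^{-nz^2}$ and $\xi_n=\int_{\mathbb R}\gamma_n(t)V(t)\,dt$. Then $\xi_n\to D_\omega^{1/2}$. Shifting the contour gives
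$$\xi_n=D_\varphi^{1/2}\int_{\mathbb R}\gamma_n(t-i/2)\,u_t\,dt\in D_\varphi^{1/2}M .$$

The state $\omega_{V(t)}$ has density $D_\varphi^{it}D_\omega D_\varphi^{-it}$. It is thus the image of $\omega$ under a modular automorphism of $\varphi$, so $N(\omega_{V(t)})=N(\omega)$. Also $\omega_{\xi_n}\le\int\gamma_n(t)\,\omega_{V(t)}\,dt$. Since $N$ is convex and lower semicontinuous, (3) yields $q(\xi_n)\le2N(\omega)$.

Lemma 4 now gives $\zeta_n\in D_\varphi^{1/2}M$ with $\omega_{\zeta_n}\to\omega$ in $X_\varphi$. Each $\omega_{\zeta_n}$ lies in $\mathcal D_\varphi$. ∎

## 5. Construction of the manifold

### Proof of Theorem A

On $\mathcal S_\varphi$ put $G(\omega)=S(\omega\|\varphi)-h(\omega)+c_\varphi(h)$. Then $\inf G=0$. By (6), $S(\cdot\|\varphi)$ is bounded on any set on which $G$ is bounded. By (F2) and $G\ge0$,
$$\lambda G(\omega)+(1-\lambda)G(\omega')\ge\lambda\,S\big(\omega\,\|\,\lambda\omega+(1-\lambda)\omega'\big).\tag{8}$$
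Steps 1 and 2 follow the classical argument for generalized information projections [T].

*Step 1: a candidate.* Choose $\omega_n$ with $G(\omega_n)\to0$. By (8) with $\lambda=\frac12$ and (F1),
$$\|\omega_n-\omega_m\|^2\le8\big(G(\omega_n)+G(\omega_m)\big).$$
So $\omega_n$ converges in norm to a state $\psi$. The sequence $S(\omega_n\|\varphi)$ is bounded, hence $\psi\in\mathcal S_\varphi$.

*Step 2: one inequality.* In (8) take $\omega'=\omega_n$, let $n\to\infty$, divide by $\lambda$, and let $\lambda\to0$. Lower semicontinuity gives
$$G(\omega)\ge S(\omega\|\psi)\qquad(\omega\in\mathcal S_\varphi).$$
Taking $\omega=\varphi$ shows that $\psi$ is faithful. It also follows that $\mathcal S_\varphi\subseteq\mathcal S_\psi$. The defect $f=G-S(\cdot\|\psi)$ is affine on $\mathcal S_\varphi$ by (F2). Since $0\le f\le G$, it belongs to $L_\varphi$.

*Step 3: the defect vanishes on states dominated by a multiple of $\psi$.* We have $f(\omega_n)\le G(\omega_n)\to0$, so Lemma 5 gives $f(\psi)=0$. If $\rho$ is a state with $\rho\le C\psi$, then $\rho$ and $C\psi-\rho$ lie in $\mathcal P_\varphi$ by (3). Thus $0\le f(\rho)\le Cf(\psi)=0$.

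*Step 4: it vanishes everywhere.* Let $\omega\in\mathcal S_\psi$. Apply Lemma 6 at $\psi$ and normalize. This gives states $\rho_n\in\mathcal D_\psi$ converging to $\omega$ in $X_\psi$, and hence in $M_*$. By (4) at $\psi$, the sequence $S(\rho_n\|\psi)$ is bounded. By Step 3 it equals $G(\rho_n)$, so $S(\rho_n\|\varphi)$ is bounded too. Lemma 5 gives $\omega\in\mathcal S_\varphi$ and $f(\omega)=0$.

We have proved $\mathcal S_\psi=\mathcal S_\varphi$ and (1). By (1), $\psi$ is the only zero of $G$, so it is the unique maximizer. ∎

For $\psi=[\varphi^h]$, Lemma 2 and (1) give $L_\psi=L_\varphi$, $\Omega_\psi=\Omega_\varphi-h$, and the chain rule
$$c_\psi(k)=c_\varphi(h+k)-c_\varphi(h),\qquad[\psi^k]=[\varphi^{h+k}]\qquad(k\in\Omega_\psi).\tag{9}$$

### Proof of Theorem B

*Parts 1 and 2.* By (1), the state $[\varphi^h]$ determines $h$ up to an additive constant. This gives injectivity.

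For surjectivity, let $\psi\in\mathcal E_\varphi$ and put
$$k_\psi=S(\cdot\|\varphi)-S(\cdot\|\psi).$$
This function is affine by (F2). By Lemma 2, $\mathsf d(\varphi,\psi)<\infty$, so $k_\psi$ lies in $L_\varphi$ and satisfies (6). Clearly $c_\varphi(k_\psi)=0$, and the supremum is attained at $\psi$. Hence $\psi=[\varphi^{k_\psi}]$, and
$$e_\varphi(\psi)=k_\psi-k_\psi(\varphi),\qquad k_\psi=e_\varphi(\psi)-c_\varphi(e_\varphi(\psi)).\tag{10}$$

Two chart domains are either equal or disjoint. For $\rho\in\mathcal E_\varphi$, formula (10) gives
$$e_\rho\circ e_\varphi^{-1}(h)=h-h(\rho)+e_\rho(\varphi).$$
This map is affine, and it is continuous by Lemma 2. The sets $\mathcal E_\varphi$ are open and connected, and they partition $\mathcal F$. So they are the components, and Lemma 2 gives part 2.

*Part 3.* Symmetry and the triangle inequality are clear. If $\mathsf d(\varphi,\psi)=0$, then $S(\varphi\|\psi)=0$, so $\varphi=\psi$.

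We have $\|k_\psi\|_\varphi=\sup_{\mathcal S_\varphi}|1-N_\psi/N_\varphi|$. So $\mathsf d(\varphi,\psi_n)\to0$ if and only if $k_{\psi_n}\to0$. By (10) and the continuity of $c_\varphi$, this holds if and only if $e_\varphi(\psi_n)\to0$. The two topologies therefore agree.

Let $(\psi_n)$ be $\mathsf d$-Cauchy in $\mathcal E_\varphi$, with $\mathsf d(\varphi,\psi_n)\le R$. Then
$$\|k_{\psi_n}-k_{\psi_m}\|_\varphi\le e^R\big(e^{\mathsf d(\psi_n,\psi_m)}-1\big),$$
so $k_{\psi_n}$ converges to some $k\in L_\varphi$. The inequality $N_\varphi-k_{\psi_n}\ge e^{-R}N_\varphi$ passes to the limit. By Lemma 3, $k\in\Omega_\varphi$. Then $\psi_n\to[\varphi^k]$ by (10).

*Part 4.* For $h\in B_\varphi$, Jenčová defines $[\varphi^h]$ as the same maximizer, and her component is $\{[\varphi^h]:h\in B_{\varphi,0}\}$. A proper closed subspace is nowhere dense. So it remains to show that $B_\varphi$ is not reflexive when $\dim M=\infty$.

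In that case there are nonzero projections $e$ with $\varphi(e)$ arbitrarily small. By monotonicity, a state supported on $e$ has relative entropy at least $-\log\varphi(e)$. By density and lower semicontinuity, $N$ is unbounded on $\mathcal S_\varphi$. We can therefore choose $\nu_n\in\mathcal P_\varphi$, $n\ge1$, with $N(\nu_n)=1$ and $\nu_n(1)\le2^{-n}$. This sequence is bounded in $X_\varphi$ and tends to zero on $M_s$, so it is weak\* null.

Let $\sum\lambda_n\nu_n$ be a finite convex combination, and put $\tau_j=\sum_{n\ge j}\lambda_n\nu_n$. By (2),
$$N(\tau_j)\ge\lambda_j+N(\tau_{j+1})-2^{-j}\log2 .$$
Summing gives $N(\tau_1)\ge1-\log2>0$. By (4) and Mazur's theorem, $(\nu_n)$ is not weakly null. Thus $B_\varphi$ is not reflexive. ∎

## 6. Analyticity

We first prove a version of the matrix inequality $|\operatorname{Tr}e^{A+iB}|\le\operatorname{Tr}e^A$, by the usual combination of a product formula with Hölder's inequality.

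**Lemma 7.** *Let $1\le p<\infty$ and $r=1/p$. Let $\rho\in M_*^+$ be faithful, with density $D$. The Dyson series*
$$\Xi_\rho(x)=\sum_{n\ge0}\int_{0\le s_1\le\dots\le s_n\le r}D^{s_1}xD^{s_2-s_1}x\cdots xD^{r-s_n}\,ds$$
*defines an entire map $M\to L^p(M)$. For $a,b\in M_s$,*
$$\Xi_\rho(a)=D_{\rho^a}^{1/p},\qquad\|\Xi_\rho(a+ib)\|_p^p\le\rho^a(1).$$

*Proof.* By Hölder's inequality, the $n$th integrand has norm at most $\rho(1)^r\|x\|^n$. It is weakly continuous by (F5) and the density of $MD^{1-r}$ in the dual of $L^p(M)$. The $n$th term is thus a homogeneous polynomial of norm at most $\rho(1)^rr^n/n!$, and the series is entire.

Let $Q=D_{\rho^a}$ and $y\in M$. For purely imaginary $z$, (F3) gives
$$\operatorname{tr}(Q^zyD^{1-z})-\operatorname{tr}(D^zyD^{1-z})=z\int_0^1\operatorname{tr}\big(Q^{sz}aD^{(1-s)z}yD^{1-z}\big)\,ds .$$
By (F5), both sides are continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside. They therefore agree on the whole strip. Hence
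$$Q^u=D^u+\int_0^uQ^saD^{u-s}\,ds\qquad(0<u\le1).$$
Iterate this identity, starting with $u=r$. The $n$th remainder has norm $O(\|a\|^n/n!)$, so $Q^r=\Xi_\rho(a)$.

Next expand
$$\Big(D^{r/m}\big(1+\tfrac rmx\big)\Big)^m=\sum_{n=0}^m\Big(\frac rm\Big)^n\sum_{1\le j_1<\dots<j_n\le m}D^{rj_1/m}xD^{r(j_2-j_1)/m}\cdots xD^{r-rj_n/m}.$$
The $n$th term is a Riemann sum for the $n$th term of $\Xi_\rho(x)$, and its norm is at most $\rho(1)^r(r\|x\|)^n/n!$. So the product converges weakly to $\Xi_\rho(x)$. For $x=ib$, Hölder's inequality bounds the norm of the product by
$$\rho(1)^r\big(1+r^2\|b\|^2/m^2\big)^{m/2}.$$
Therefore $\|\Xi_\rho(ib)\|_p^p\le\rho(1)$.

Finally, the entire functions $\Xi_\rho(a+zb)$ and $\Xi_{\rho^a}(zb)$ agree for real $z$ by (F3). They agree at $z=i$ as well, which gives the bound. ∎

To transfer this to $L_\varphi$ we need approximation by bounded operators that is linear in $h$. The next lemma is a convex analogue of the principle of local reflexivity. For $h\in\Omega_\varphi$ write $C(h)=e^{c_\varphi(h)}$ and $\varphi^h=C(h)[\varphi^h]$.

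**Lemma 8.** *Given $h_1,\dots,h_m\in\Omega_\varphi$ and $\varepsilon>0$, there is a linear map $R:L_\varphi\to M_s$ with $\|\varphi^{Rh_j}-\varphi^{h_j}\|<\varepsilon$ for all $j$.*

*Proof.* With $F$ as in (F4), put $\Gamma(\alpha,h)=F(\alpha)-h(\alpha)+C(h)$ for $\alpha\in\mathcal P_\varphi$ and $h\in\Omega_\varphi$. By (1), for $\omega\in\mathcal S_\varphi$ and $t\ge0$,
$$\Gamma(t\omega,h)=t\,S(\omega\|[\varphi^h])+\Big(t\log\frac t{C(h)}-t+C(h)\Big).$$
Both terms are nonnegative, and $\Gamma(\varphi^h,h)=0$. For fixed $\alpha\ne0$, this formula and (F1) show that $\Gamma(\alpha,a_n)\to0$ implies $\varphi^{a_n}\to\alpha$ in norm.

Put $\psi_j=\varphi^{h_j}$. Consider the continuous convex function
$$J(a_1,\dots,a_m)=\sum_j\Gamma(\psi_j,a_j)$$
on $M_s^m$, and the subspace $W=\{(Rh_1,\dots,Rh_m):R\text{ linear}\}$. It suffices to show that $\kappa=\inf_WJ$ is zero.

Separate the open strict epigraph of $J$ from $W\times\{\kappa\}$. This gives $\nu=(\nu_j)\in(M_s^*)^m$ that vanishes on $W$ and satisfies $J\ge\kappa+\nu$. By (F4),
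$$0\le\kappa\le\inf(J-\nu)=\sum_j\big(F(\psi_j)-F(\psi_j+\nu_j)\big).$$
Hence $\psi_j+\nu_j\in\mathcal P_\varphi$ and $\nu_j\in X_\varphi$ for every $j$. Since $\Gamma(\psi_j+\nu_j,h_j)\ge0=\Gamma(\psi_j,h_j)$, we obtain
$$\kappa\le-\sum_jh_j(\nu_j).$$

Write $h_j=\sum_lt_{jl}k_l$ with linearly independent $k_l$. The values $Rk_l$ can be chosen freely, and $\nu$ vanishes on $W$. So $\sum_jt_{jl}\nu_j=0$ for each $l$. Thus $\sum_jh_j(\nu_j)=0$, and $\kappa=0$. ∎

### Proof of Theorem C

*Part 1.* Lemma 8 gives a net of linear maps $R_\iota:L_\varphi\to M_s$ with $\varphi^{R_\iota h}\to\varphi^h$ in norm for every $h\in\Omega_\varphi$. In particular, $C(R_\iota h)\to C(h)$. Extend the maps complex linearly, and fix an ultrafilter $\mathcal U$ containing the tails of the net.

Let $1<p<\infty$. By Lemma 7 and the reflexivity of $L^p(M)$, the weak limit
$$Y_p(w)=\lim_{\mathcal U}\Xi_\varphi(R_\iota w)$$
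exists for every $w=h+ik\in\Omega_\varphi+iL_\varphi$. It satisfies
$$\|Y_p(h+ik)\|_p^p\le C(h),\qquad Y_p(h)=D_{\varphi^h}^{1/p},\tag{11}$$
where the equality uses (F6). In particular, $Y_p$ is locally bounded.

Fix $w$ in the tube and a complex direction $v$. Choose $\varepsilon>0$ so that the four points $\operatorname{Re}w\pm\varepsilon\operatorname{Re}v\pm\varepsilon\operatorname{Im}v$ lie in $\Omega_\varphi$. For $|z|<\varepsilon$, the point $\operatorname{Re}(w+zv)$ lies in their convex hull. By Lemma 7 and the convexity of $C$, the holomorphic maps $z\mapsto\Xi_\varphi(R_\iota(w+zv))$ are eventually uniformly bounded on this disc. By Montel's theorem, $z\mapsto Y_p(w+zv)$ is weakly holomorphic.

A locally bounded map between complex Banach spaces that is weakly holomorphic on complex lines is holomorphic [Mu, §8]. So $Y_p$ is holomorphic. By (11) and Hölder's inequality, $Z_\varphi(w)=\operatorname{tr}(Y_2(w)^2)$ has the required properties.

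*Part 2.* By part 1, $c_\varphi=\log Z_\varphi$ is real analytic on $\Omega_\varphi$. So is $D_{[\varphi^h]}^{1/p}=e^{-c_\varphi(h)/p}\,Y_p(h)$ for $p>1$.

The definition of $c_\varphi$ gives $c_\varphi(h+k)\ge c_\varphi(h)+k([\varphi^h])$. Hence
$$c_\varphi'(h)=[\varphi^h].\tag{12}$$
The analytic map $c_\varphi':\Omega_\varphi\to L_\varphi^*=X_\varphi^{**}$ thus takes values in the closed subspace $X_\varphi$. All its derivatives then take values there, so it is analytic into $X_\varphi$. This also covers $p=1$.

Finally, (1) and (12) give
$$S([\varphi^h]\,\|\,[\varphi^k])=c_\varphi(k)-c_\varphi(h)-c_\varphi'(h)(k-h),$$
which is jointly analytic.

*Part 3.* For $\psi=[\varphi^h]$, (9) gives $g_\psi=c_\varphi''(h)$. This form vanishes when either argument is constant. It is therefore compatible with the transition maps and defines an analytic tensor.

By Lemma 7 with $p=1$, the derivative of $D_{\psi^{ta}}$ at $t=0$ is $\int_0^1D_\psi^saD_\psi^{1-s}ds$. Differentiating $c_\psi'(ta)(b)=\psi^{ta}(b)/\psi^{ta}(1)$ gives the Kubo–Mori formula.

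Convexity gives $g_\psi\ge0$. For definiteness we use a classical argument about ridge functions. Let $k\in L_{\psi,0}$ satisfy $g_\psi(k,k)=0$, and put $u(z)=\log Z_\psi(zk)$ near $z=0$. Then $u$ is real on the real axis and $u(0)=u'(0)=u''(0)=0$. By part 1,
$$\operatorname{Re}u(z)\le u(\operatorname{Re}z).$$
Suppose $u\not\equiv0$, with leading term $\gamma z^n$, where $n\ge3$ and $\gamma$ is real and nonzero. Letting $z\to0$ along rays gives
$$\gamma(\cos n\theta-\cos^n\theta)\le0\quad\text{for all }\theta .$$
The bracket is negative at $\theta=\pi/n$ and positive at $\theta=2\pi/n$, a contradiction.

Thus $c_\psi(tk)=0$ for small $t$. The supremum is then attained at $\psi$, so $[\psi^{tk}]=\psi$. By Theorem B, $k=0$. ∎

**Remark.** The differential of the inclusion $\mathcal E_\varphi\to X_\varphi$ sends a tangent vector $k$ to the functional $k^\flat=g(k,\cdot)$, and it is injective by part 3. The exponential connection $\nabla^e$ is differentiation in a chart. The mixture connection $\nabla^m$ is differentiation in $\{\nu\in X_\varphi:\nu(1)=0\}$. For smooth vector fields $U,V,W$, the product rule gives
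$$U\,g(V,W)=g(\nabla^e_UV,W)+\langle V,\nabla^m_UW^\flat\rangle .$$
So the dual pair of connections of [J1] extends to the full manifold, and the duality is implemented by the Kubo–Mori metric.

## 7. Mixtures: proof of Theorem D

*The convex case.* Suppose first that $M$ is abelian, where the result is known [CP]. The unit ball of $|\cdot|_\varphi$ is then $\{a:\varphi(\cosh a-1)\le1\}$. For $0<\lambda<1$ it follows that
$$\lambda|a|_\varphi\le|a|_{\lambda\varphi+(1-\lambda)\psi}\le\max(|a|_\varphi,|a|_\psi).$$
So the components are convex by Lemma 2.

Now let $M=M_1\oplus M_0$, with $M_1$ abelian and $M_0$ finite-dimensional. Relative entropy is additive over the summands, and the contribution of $M_0$ is always finite. The component of a state therefore depends only on its normalized restriction to $M_1$. The normalized restriction of a mixture is a mixture of the normalized restrictions, so the components are again convex. If $M_1=0$, then $\mathcal F$ is a single convex component.

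*An example.* On $\bigoplus_{n\ge1}M_2(\mathbb C)$ put
$$H=\bigoplus_n\begin{pmatrix}n&0\\0&4^n\end{pmatrix},\qquad a=\bigoplus_n\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\rho_t=\frac{e^{-H+ta}}{\operatorname{Tr}e^{-H+ta}}=[\rho_0^{ta}].$$
Conjugation by $\bigoplus\operatorname{diag}(1,-1)$ exchanges $\rho_t$ and $\rho_{-t}$. So $\mu_t=\frac12(\rho_t+\rho_{-t})$ is the diagonal part of $\rho_t$.

Take $t>0$. Every term of the Dyson series of $e^{-H+ta}$ has nonnegative entries. Keeping only the second-order term, the $(2,2)$ entry of the $n$th block is at least
$$t^2\iint_{s,s'\ge0,\ s+s'\le1}e^{-4^n(s+s')}\,e^{-n(1-s-s')}\,ds\,ds'\ \ge\ t^2e^{-n-2}\,16^{-n}.$$
The last bound comes from restricting to $s,s'\le4^{-n}$. The corresponding eigenvalue of $-\log\mu_t$ is therefore $O(n)$, while that of $-\log\rho_0$ is $4^n+O(1)$. For the state $\omega=\bigoplus_n\operatorname{diag}(0,2^{-n})$ we obtain
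$$S(\omega\|\mu_t)<\infty,\qquad S(\omega\|\rho_0)=\infty.\tag{13}$$
Hence $\mu_t\notin\mathcal E_{\rho_0}$.

*General algebras.* Suppose $M$ is not the sum of an abelian and a finite-dimensional algebra. Remove its largest abelian central summand. The remainder is infinite-dimensional, and there are two cases.

- If its centre is infinite-dimensional, it has infinitely many orthogonal nonabelian central summands. Each contains a system of $2\times2$ matrix units.
- Otherwise it has an infinite-dimensional factor as a summand. This factor contains infinitely many orthogonal nonzero projections, and any two of them have equivalent nonzero subprojections.

In either case, $M$ contains a sequence of systems of $2\times2$ matrix units with mutually orthogonal units $p_n$. Put $p_0=1-\sum_{n\ge1}p_n$ and
$$\mathcal N=\mathbb Cp_0\oplus\bigoplus_{n\ge1}M_2(\mathbb C)\subseteq M .$$
There is a faithful normal conditional expectation $E:M\to\mathcal N$. To construct it, compress to $\bigoplus_{n\ge0}p_nMp_n$, write $p_nMp_n=M_2(\mathbb C)\otimes\mathcal Q_n$ for $n\ge1$, and apply faithful normal states of $p_0Mp_0$ and of each $\mathcal Q_n$.

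Extend the example to $\mathcal N$ by setting $H=a=0$ on $p_0$. This changes only normalizing constants. Put $\varphi=\rho_0\circ E$.

By monotonicity, $S(\alpha\circ E\|\beta\circ E)=S(\alpha\|\beta)$ for states on $\mathcal N$, and $S(\sigma\|\varphi)\ge S(\sigma|_{\mathcal N}\|\rho_0)$ for states $\sigma$ on $M$. So $\rho_t\circ E$ maximizes $t\sigma(a)-S(\sigma\|\varphi)$, which means that $[\varphi^{ta}]=\rho_t\circ E$. By (13),
$$\tfrac12\big([\varphi^{ta}]+[\varphi^{-ta}]\big)=\mu_t\circ E\notin\mathcal E_\varphi\qquad(t\ne0).$$

*The earlier manifolds.* Both states $[\varphi^{\pm ta}]$ lie in Jenčová's component of $\varphi$, which is contained in $\mathcal E_\varphi$. So that component is not convex either.

For Streater's manifold [S1], regard $H$ as a Hamiltonian on $\bigoplus_n\mathbb C^2$. It satisfies $H\ge1$ and $\operatorname{Tr}e^{-\beta H}<\infty$ for all $\beta>0$. For small $t>0$, the states $\rho_{\pm t}$ lie in his first patch. Every state of his manifold has a Hamiltonian with the same form domain as $H$. The vector $\bigoplus_n(0,2^{-n/2})$ lies in the form domain of $-\log\mu_t$ but not in that of $H$. So the midpoint $\mu_t$ lies outside his manifold. ∎
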